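\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{recollection}[thm]{Recollection}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Semisimple quantum cohomology of GIT quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

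\begin{abstract}
Let $G$ be a connected reductive group whose derived group is a product of special linear and symplectic groups. We show that every projective GIT quotient of a linear representation of $G$, with free action on the semistable locus, has generically semisimple big quantum cohomology. We also show that generic semisimplicity passes from a smooth projective $G$-variety to its free GIT quotients. No condition is imposed on the weights, the rank or the canonical class. For an arbitrary connected reductive group, the same statements hold for the flag bundle over the quotient.

The proof combines Iritani's blow-up theorem with an identity for the semistable locus in the Grothendieck ring of varieties with a torus action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conjecture of Dubrovin \cite{Dubrovin}, extended beyond Fano varieties by Bayer \cite{Bayer}, predicts that a smooth projective variety has a full exceptional collection exactly when its big quantum cohomology is generically semisimple.

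Geometric invariant theory (GIT) quotients of linear representations are a natural class on which to test it. Full exceptional collections are known on toric varieties \cite{Kawamata}, on Grassmannians \cite{Kapranov}, on quiver flag varieties \cite{Craw}, and on many quotients by groups of rank two \cite{HLK}. Semisimplicity is known for toric varieties \cite{IritaniToric} and for Grassmannians \cite{Abrams}. One therefore expects all smooth projective quotients of this kind to be semisimple. We prove this for a large class of groups.

Throughout the paper $G$ is a connected reductive group over $\bC$, and $X$ is one of the following:
\begin{enumerate}
\item[(L)] a linear representation of $G$, linearized by a character of $G$;
\item[(P)] a connected smooth projective $G$-variety with an ample linearization.
\end{enumerate}

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Assume that $G$ acts freely on $X^\sst\neq\emptyset$, and that $Y=X^\sst/G$ is projective. In case {\rm(P)}, assume also that $X$ has generically semisimple big quantum cohomology. Then the flag bundle $X^\sst/B$ has generically semisimple big quantum cohomology. If $X^\sst\to Y$ is Zariski locally trivial, then so does $Y$.
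\end{thm}

Local triviality is automatic when $[G,G]$ is a product of groups $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$, since such a $G$ is special in the sense of Serre. The theorem thus applies to arbitrary representations of products of general linear and symplectic groups. It also applies to moduli of representations of acyclic quivers, in every generic chamber (Corollary \ref{cor:quiver}).

We do not construct exceptional collections, so we establish only the quantum side of Dubrovin's conjecture for these varieties. We also do not remove the local triviality hypothesis from the last assertion.

Our starting point is Iritani's decomposition of the quantum cohomology of a blow-up \cite{Iritani}. As in the theory of atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}, it produces additive invariants of varieties. We use one such invariant, the \emph{defect} $\delta$, which measures the failure of semisimplicity.

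The stratification of Kirwan \cite{Kirwan} computes the class $[X^\sst]$, which equals $[G][Y]$ in the locally trivial case. This says nothing about $\delta(Y)$, because $[G]$ is divisible by $\bL-1$ and $\delta$ kills all multiples of $\bL-1$. Factoring a variation of GIT into blow-ups does not help directly either: the quotient may have Picard rank one, and the stabilizers on the walls are usually non-abelian. Instead we keep the action of a maximal torus $T$ through the whole computation, and divide by it at the end.

\begin{thm}[Corollary \ref{cor:localization}]
If $T$ acts freely on $X^\sst$, then the class of $X^\sst/T$ in the Grothendieck ring of varieties is a $\bZ[\bL]$-linear combination of the classes of the connected components of $X^T$.
\end{thm}

No element of the Grothendieck ring is inverted in this statement. The factor $[G]$ is now replaced by $[G/T]$, whose value at $\bL=1$ is the order of the Weyl group, and this factor can be cancelled.

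Studying a quotient by $G$ through a quotient by $T$ goes back to Ellingsrud--Str{\o}mme \cite{ES} and Martin \cite{Martin}. Passing to a torus in order to make sense of the specialization $\bL=1$ is an idea of Joyce \cite{Joyce}. The cancellation of a positive contribution from the quantum spectrum is in the spirit of \cite{KKPY}.

\subsection{Notation}

Varieties are reduced separated schemes of finite type over $\bC$. We fix a maximal torus and a Borel subgroup $T\subset B\subset G$. The character lattice of $T$ is $M$, and the Weyl group is $W$. We write $K_0(\Var)$ for the Grothendieck ring of varieties and $\bL=[\bA^1]$. A vector bundle and its total space are denoted by the same letter. Cohomology has complex coefficients, and curve classes are taken modulo torsion.

\section{The defect of a variety}

The results of this section are consequences of \cite{Iritani} and are close to those of \cite{KKPY}. We derive them in the form that we need.

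Let $Y$ be a connected smooth projective variety. Let $R_Y=\bC[[Q_Y,\tau]]$ be the ring of formal series in the Novikov variables of $Y$ and in the coordinates of a class $\tau\in H^\ev(Y)$. It is an integral domain. The big quantum product $\star_\tau$ makes $H^\ev(Y)\otimes R_Y$ into a commutative $R_Y$-algebra.

\begin{defn}
Let $\nu(Y)$ be the rank of the trace form $(a,b)\mapsto\operatorname{tr}(a\star_\tau b\star_\tau-)$ of this algebra. The \emph{defect} of $Y$ is
\[
\delta(Y)=\dim H^*(Y)-\nu(Y).
\]
For disconnected $Y$ we sum over the connected components.
\end{defn}

Clearly $\delta(Y)\ge0$ and $\delta(\mathrm{pt})=0$. A finite commutative algebra over a field of characteristic zero is semisimple if and only if its trace form is nondegenerate. Moreover, generic semisimplicity of the even quantum cohomology forces the odd cohomology to vanish \cite{HMT}. Hence $\delta(Y)=0$ if and only if $Y$ has generically semisimple big quantum cohomology.

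Write $\tau=\tau_0+\tau_2+\tau'$, where $\tau_i\in H^i(Y)$ and $\tau'$ has degree at least $4$. By the string, divisor and dimension axioms, every structure constant of $\star_\tau$ has the form
\begin{equation}\label{eqn:form}
\sum_d Q_Y^d\,e^{\langle\tau_2,d\rangle}\,p_d(\tau'),
\end{equation}
where $d$ runs over effective curve classes and each $p_d$ is a polynomial. These series form a subring of $R_Y$. In particular every minor of the trace form is of the form \eqref{eqn:form}.

\subsection{Blow-ups}

Let $\iota\colon Z\hookrightarrow Y$ be a smooth connected subvariety of codimension $r\ge2$, with normal bundle $N$. Let $\varphi\colon\tilde Y\to Y$ be its blow-up, with exceptional divisor $D$. Set
\[
K=\bC(\!(q^{-1/(2r-2)})\!),\qquad S=K[[Q_Y,\tilde\tau]],
\]
where $\tilde\tau$ is the parameter of $\tilde Y$. Specialize the Novikov variables of $\tilde Y$ and $Z$ by
\[
Q_{\tilde Y}^d\mapsto Q_Y^{\varphi_*d}q^{-D\cdot d},\qquad
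Q_Z^d\mapsto Q_Y^{\iota_*d}q^{-c_1(N)\cdot d/(r-1)}.
\]
The following is the main theorem of \cite{Iritani} and its corollary on quantum products, restricted to even parameters and even cohomology.

\begin{recollection}[Iritani]\label{rec:iritani}
There are elements $\tau\in H^\ev(Y)\otimes S$ and $\varsigma_1,\dots,\varsigma_{r-1}\in H^\ev(Z)\otimes S$ with the following properties.
\begin{enumerate}
\item The Jacobian matrix of $\tilde\tau\mapsto(\tau,\varsigma_1,\dots,\varsigma_{r-1})$ is invertible at $Q_Y=\tilde\tau=0$.
\item At $Q_Y=\tilde\tau=0$, the $H^2$-components of $\tau$ and of the $\varsigma_j$ have coefficients in $\bC$. (This follows from their homogeneity, since $q$ has nonzero degree.) Thus $\tau$ and $\varsigma_j$ can be substituted into \eqref{eqn:form}.
\item There is an isomorphism of $S$-algebras
\[
(H^\ev(\tilde Y)\otimes S,\star_{\tilde\tau})\cong(H^\ev(Y)\otimes S,\star_\tau)\times\prod_{j=1}^{r-1}(H^\ev(Z)\otimes S,\star_{\varsigma_j}).
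\]
\end{enumerate}
\end{recollection}

\begin{lem}\label{lem:blowup}
We have $\delta(\tilde Y)=\delta(Y)+(r-1)\delta(Z)$.
\end{lem}

\begin{proof}
The total Betti number satisfies this formula, so it is enough to prove it for $\nu$. The rank of a trace form is additive over products of algebras. By (3), it remains to check that no nonzero minor of a trace form becomes zero in $S$. For $\tilde Y$ this holds because $d\mapsto(\varphi_*d,D\cdot d)$ is injective.

Consider the $j$th copy of $Z$. Write $\varsigma_j=\varsigma^\circ+u$, where $\varsigma^\circ\in H^\ev(Z)\otimes K$ is the value at $Q_Y=\tilde\tau=0$. By (1), the components of $u$ belong to a system of formal coordinates for $S$ over $K[[Q_Y]]$. Expand the image of a series \eqref{eqn:form} in these coordinates. The coefficient of $Q_Y^e$ is
\[
\sum_{\iota_*d=e}c_d\,e^{\langle u_2,d\rangle}\,p_d\big((\varsigma^\circ)'+u'\big),\qquad c_d\in K^\times.
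\]
The sum is finite, because $Z$ has finitely many effective classes of any given degree. The series $e^{\langle u_2,d\rangle}$ for distinct $d$ are linearly independent over $K[u']$. So if all these coefficients vanish, then all the $p_d$ vanish. The same argument, with $\iota$ replaced by the identity, applies to $Y$.
\end{proof}

\begin{lem}\label{lem:bundle}
If $V$ is a vector bundle of rank $r$ on a smooth projective variety $Z$, then $\delta(\bP(V))=r\,\delta(Z)$.
\end{lem}

This can also be deduced from \cite{IritaniKoto}.

\begin{proof}
We may assume that $r\ge2$. Let $Y=\bP(V\oplus\cO)\times\bP^1$. Using the zero section of $V\subset\bP(V\oplus\cO)$, embed
\[
Z_0=Z\times\{0\}\subset Z_1=Z\times\bP^1\subset Y.
\]
These have codimension $r+1$ and $r$. The blow-up $Y'$ of the product of their ideals can be obtained in two ways. One can blow up $Z_0$ and then the proper transform of $Z_1$, which is isomorphic to $Z_1$. Alternatively one can blow up $Z_1$ and then the preimage of $Z_0$, which is a copy of $\bP(V)$ of codimension $2$. By Lemma \ref{lem:blowup},
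\[
\delta(Y)+r\,\delta(Z)+(r-1)\delta(Z_1)=\delta(Y')=\delta(Y)+(r-1)\delta(Z_1)+\delta(\bP(V)).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:measure}
The defect extends to a homomorphism of abelian groups $\delta\colon K_0(\Var)\to\bZ$. For $p\in\bZ[\bL]$ and $a\in K_0(\Var)$ we have $\delta(pa)=p(1)\,\delta(a)$.
\end{prop}

\begin{proof}
By \cite{Bittner}, the group $K_0(\Var)$ is generated by the classes of smooth projective varieties, subject to $[\emptyset]=0$ and to the relations $[\tilde Y]-[D]=[Y]-[Z]$. Lemmas \ref{lem:blowup} and \ref{lem:bundle} verify these relations in codimension at least $2$, and they are immediate in codimension $0$ and $1$. For smooth projective $Z$, Lemma \ref{lem:bundle} gives
\[
\delta(\bL[Z])=\delta(\bP^1\times Z)-\delta(Z)=\delta(Z),
\]
which proves the second assertion.
\end{proof}

\section{The main theorem}

\subsection{Varieties with a torus action}

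Let $K_0^T(\Var)$ be the abelian group generated by isomorphism classes of $T$-varieties, modulo the relations $[A]=[A']+[A\setminus A']$ for closed invariant subvarieties $A'\subset A$. The product with the diagonal action makes it a ring. The Weyl group acts on it by twisting the action of $T$.

\begin{defn}
For $X$ as in (L) or (P), let $\Lambda(X)\subset K_0^T(\Var)$ be the subgroup generated by the classes $[F\times U]$. Here $F$ is a connected component of $X^T$, with the trivial action, and $U$ is any linear representation of $T$.
\end{defn}

This subgroup is preserved by $W$, and by multiplication by the class of any representation of $T$.

Let $\lambda$ be a cocharacter of $T$. Let $Z^\circ$ be a $T$-invariant open subset of a component of $X^\lambda$, and let
\[
A=\{x\in X\mid \lim_{t\to0}\lambda(t)x\in Z^\circ\}.
\]
By \cite{BB}, the variety $A$ is smooth and the limit map $p\colon A\to Z^\circ$ is affine. The normal bundle of $Z^\circ$ in $A$ is the summand $T_X^{\lambda>0}$ of $T_X|_{Z^\circ}$ on which $\lambda$ has positive weights.

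\begin{lem}\label{lem:linearize}
For every $T$-equivariant vector bundle $N$ on $A$ we have
\[
[N]=\big[(N\oplus T_X^{\lambda>0})|_{Z^\circ}\big]\quad\text{in }K_0^T(\Var).
\]
\end{lem}

\begin{proof}
Both total spaces map to $Z^\circ$, which is covered by $T$-invariant affine open subsets \cite{Sumihiro}. By the scissor relations, it suffices to construct an equivariant isomorphism over each of them.

So let $Z^\circ=\Spec R_0$ and $A=\Spec R$, where $R=\bigoplus_{i\ge0}R_i$ is graded using $\lambda$. Put $I=R_{>0}$. The $R_0$-module $I/I^2$ is projective and $T$ is linearly reductive. Hence $I\to I/I^2$ has an equivariant $R_0$-linear section. The resulting map $\Sym_{R_0}(I/I^2)\to R$ is surjective by the graded Nakayama lemma. Both rings are domains of the same dimension, so it is an isomorphism. This identifies $A$ with $T_X^{\lambda>0}|_{Z^\circ}$.

Likewise, $\Gamma(A,N)\to\Gamma(Z^\circ,N)$ has an equivariant $R_0$-linear section. The induced map $p^*(N|_{Z^\circ})\to N$ is surjective by the graded Nakayama lemma. It is an isomorphism because the two bundles have the same rank.
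\end{proof}

\subsection{The class of the semistable locus}

We use the stratification of the unstable locus, for which we refer to \cite[\S\S12--13]{Kirwan} in case (P) and to \cite{Hoskins} in case (L). We split each stratum into its connected components.

\begin{recollection}\label{rec:strata}
The complement of $X^\sst$ is a finite disjoint union of locally closed $G$-invariant subvarieties of the form $G\times_PA$. For each of them there is a cocharacter $\lambda$ of $T$ such that:
\begin{enumerate}
\item $P$ is the parabolic subgroup of $\lambda$, with Levi subgroup the centralizer $L$ of $\lambda$;
\item $A$ is the set of points whose limit under $\lambda$ lies in an open subset $Z^\circ$ of a component $Z$ of $X^\lambda$, and every point of $Z$ is unstable;
\item $Z^\circ$ is the semistable locus for the action of $L$ on $Z$, with respect to a positive power of the given linearization twisted by a character of $L$.
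\end{enumerate}
\end{recollection}

The pair $(L,Z)$ is again of type (L) or (P), and $T$ is a maximal torus of $L$.

To run an induction we must carry a vector bundle along. In case (P), call every $G$-equivariant vector bundle on $X$ \emph{allowable}. In case (L), call a bundle \emph{allowable} if it has the form $X\times U$ for a representation $U$ of $G$.

\begin{prop}\label{prop:class}
For every allowable bundle $N$ on $X$, we have $[N|_{X^\sst}]\in\Lambda(X)$.
\end{prop}

\begin{proof}
We use induction on $\dim X$, for all connected reductive groups with maximal torus $T$ and all linearizations at once. If $X^\sst$ is empty there is nothing to prove, so assume that it is not.

\medskip
\noindent\textit{The class $[N]$ lies in $\Lambda(X)$}:
In case (L), the total space $N$ is the product of $X^T$ with a representation of $T$. In case (P), choose $\lambda$ with $X^\lambda=X^T$. Then $X$ is the disjoint union of the attracting sets of the components $F$ of $X^T$. Lemma \ref{lem:linearize} gives
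\[
[N]=\sum_F\big[(N\oplus T_X^{\lambda>0})|_F\big].
\]
An equivariant bundle on $F$ is the direct sum of its weight subbundles. It is therefore Zariski locally the product of the base with a fixed representation $U$, and its class is $[F\times U]$.

\medskip
\noindent\textit{The contribution of each stratum lies in $\Lambda(X)$}:
Consider a stratum $G\times_PA$, with the notation of Recollection \ref{rec:strata}. The restriction of $N$ to it is $G\times_P(N|_A)$. By Lemma \ref{lem:linearize},
\[
[N|_A]=[N'|_{Z^\circ}],\qquad N'=(N\oplus T_X^{\lambda>0})|_Z.
\]
The bundle $N'$ is allowable for $(L,Z)$. Since $Z$ is unstable and $X^\sst\ne\emptyset$, we have $\dim Z<\dim X$. By induction, $[N|_A]\in\Lambda(Z)$. Each component of $Z^T$ is a component of $X^T$, so $\Lambda(Z)\subset\Lambda(X)$.

Now use the Bruhat decomposition $G/P=\bigsqcup_wU_w\dot wP/P$. Here $U_w$ is a unipotent subgroup which is normalized by $T$ and maps isomorphically onto its cell. The exponential identifies it equivariantly with its Lie algebra $\mathfrak u_w$. The part of $G\times_P(N|_A)$ over this cell is $U_w\times\dot w(N|_A)$. Thus
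\[
[G\times_P(N|_A)]=\sum_w[\mathfrak u_w]\cdot w\big([N|_A]\big)\in\Lambda(X).
\]

Subtracting the contributions of all the strata from $[N]$ finishes the proof.
\end{proof}

\subsection{Dividing by the torus}

For a $T$-variety $A$, let $A^{\mathrm{free}}$ be the locus of points with trivial stabilizer. It is open, because only finitely many subgroups of $T$ occur as stabilizers. Torsors under $T$ are Zariski locally trivial. By Rosenlicht's theorem on generic quotients and noetherian induction, $A^{\mathrm{free}}$ is therefore a finite disjoint union of invariant locally closed subsets of the form $T\times C_i$. Put
\[
\theta(A)=\sum_i[C_i].
\]
Any two such decompositions have a common refinement, so this defines a homomorphism of abelian groups
\[
\theta\colon K_0^T(\Var)\to K_0(\Var).
\]
If $A\to C$ is a $T$-torsor, then $\theta(A)=[C]$.

\begin{lem}\label{lem:theta}
Let $U$ be a representation of $T$ with weights $\beta_1,\dots,\beta_n$, listed with multiplicity. Let $T$ act trivially on $F$. Then
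\[
\theta(F\times U)=[F]\sum_I(\bL-1)^{|I|-\dim T},
\]
where $I$ runs over the subsets of $\{1,\dots,n\}$ such that $\{\beta_i\}_{i\in I}$ generates $M$.
\end{lem}

\begin{proof}
Stratify $U$ by the set $I$ of nonzero coordinates. The torus $T$ acts freely on the stratum $(\bC^\times)^I$ if the $\beta_i$ with $i\in I$ generate $M$, and otherwise the stratum contains no free point. In the first case the quotient is a torus of dimension $|I|-\dim T$.
\end{proof}

Apply $\theta$ to Proposition \ref{prop:class} with $N=0$. We obtain the following.

\begin{cor}\label{cor:localization}
There are polynomials $p_F\in\bZ[\bL]$, indexed by the components $F$ of $X^T$, such that
\[
\theta(X^\sst)=\sum_Fp_F\,[F]\quad\text{in }K_0(\Var).
\]
If $T$ acts freely on $X^\sst$, the left-hand side is $[X^\sst/T]$.
\end{cor}

\begin{thm}\label{thm:main}
Assume that $G$ acts freely on $X^\sst\ne\emptyset$ and that $Y=X^\sst/G$ is projective. In case {\rm(P)}, assume that $\delta(X)=0$. Then $\delta(X^\sst/B)=0$. If $X^\sst\to Y$ is Zariski locally trivial, then $\delta(Y)=0$.
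\end{thm}

\begin{proof}
By Luna's slice theorem, $X^\sst\to Y$ is a $G$-torsor. Hence $Y$ and $X^\sst/B$ are smooth and projective.

We first show that $\delta([F])=0$ for each component $F$ of $X^T$. In case (L), the only component is an affine space, and Proposition \ref{prop:measure} gives $\delta([F])=\delta(\mathrm{pt})=0$. In case (P), the Bia{\l}ynicki-Birula decomposition gives $[X]=\sum_F\bL^{n_F}[F]$ for some integers $n_F\ge0$. Thus
\[
0=\delta(X)=\sum_F\delta(F).
\]
Each $F$ is smooth and projective, so each term is nonnegative. Therefore each term is zero.

Corollary \ref{cor:localization} and Proposition \ref{prop:measure} now give
\[
\delta([X^\sst/T])=\sum_Fp_F(1)\,\delta([F])=0.
\]
Let $m=\dim G/B$. Since $B$ is special, $X^\sst/T\to X^\sst/B$ is a Zariski locally trivial bundle with fiber $B/T\cong\bA^m$. Hence $[X^\sst/T]=\bL^m[X^\sst/B]$, and so $\delta(X^\sst/B)=0$.

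If $X^\sst\to Y$ is Zariski locally trivial, then
\[
[X^\sst/B]=[G/B]\,[Y]=\Big(\sum_{w\in W}\bL^{\ell(w)}\Big)[Y].
\]
Applying $\delta$ gives $|W|\,\delta(Y)=0$.
\end{proof}

\begin{rem}
In the locally trivial case, the proof gives the f
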